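\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Cohomological rigidity of Schubert varieties of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schubert varieties in the manifolds of complete flags are indexed by permutations, and their cohomology is governed by lower Bruhat intervals. We prove that the integral cohomology ring, with no distinguished basis, determines such a variety up to isomorphism, and we classify all graded isomorphisms between these rings. The results hold for all permutations, with no smoothness assumption.
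\end{abstract}

\maketitle

\section{Introduction}

Schubert varieties are a meeting point of algebraic geometry, topology, and the combinatorics of Coxeter groups. The Schubert variety $X_w$ of a permutation $w\in S_n$ is a subvariety of the manifold of complete flags in $\mathbb C^n$, and its ring $H^*(X_w;\Z)$ has a basis, the Schubert basis, indexed by the Bruhat interval $[e,w]$. Background can be found in \cite{BB} and \cite{Man}.

A class of varieties is called \emph{cohomologically rigid} if its members are distinguished by their integral cohomology rings (see \cite{MS} for this circle of problems). The study of the isomorphism problem for Schubert varieties was begun by Develin, Martin and Reiner \cite{DMR}, who proved that the graded ring distinguishes the smooth Schubert varieties introduced by Ding. Later, Richmond and Slofstra \cite{RS} classified the Schubert varieties of all complete flag varieties. They showed that two of them are isomorphic if and only if there is an isomorphism of cohomology rings \emph{that preserves the Schubert basis} (for partial flag varieties, see \cite{RTX} and \cite{Che}). Lee, Masuda and Park \cite{LMP} removed the condition on the basis for toric Schubert varieties of simply laced type. To our knowledge, whether it can be removed for all Schubert varieties of type $A$ has remained open, even for the smooth ones.

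The main result of this paper, Theorem \ref{main}, solves this problem: \emph{if $w\in S_n$, $w'\in S_{n'}$, and the graded rings $H^*(X_w;\Z)$ and $H^*(X_{w'};\Z)$ are isomorphic, then $X_w$ and $X_{w'}$ are isomorphic algebraic varieties}. In particular, homotopy equivalent Schubert varieties of type $A$ are isomorphic. We obtain this from a classification of all the graded isomorphisms between these rings.

Our argument has parallels with the classification of the special matchings of $[e,w]$ by Caselli and Marietti \cite{CM}. They control a special matching through its restrictions to the dihedral intervals $[e,w]\cap W_{\{s,t\}}$. By means of the parabolic factorizations $u=u^Ju_J$, they then show that it multiplies by a generator, except possibly on one dihedral factor. A similar pattern holds for ring isomorphisms. The dihedral intervals determine the quadratic relations of the ring (Section 3). These force an isomorphism to permute the usual generators of the ring up to sign, except for certain involutions that come from dihedral intervals of rank $2$ (Section 4). The factorizations $u=u^Ju_J$ then show that, up to the evident symmetries, the permutation is a product of right descents of $w$, that is, of the generators giving the right multiplication matchings of $[e,w]$ (Section 5).

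Some other ingredients also have precedents. The use of the invariant quadratic form is classical for $w=w_0$ (see \cite{Pap}). The directed graph of Section 3 appears in \cite{RS} and \cite{LMP}, and putting an isomorphism in triangular form is a standard step for Bott towers (see \cite{CMS}). Bigrassmannian permutations are used to present $H^*(X_w;\Z)$ in \cite{RWY}.

\section{Notation, definitions and preliminaries}

Our terminology for Coxeter groups is that of \cite{BB}. We write $[n]=\{1,\dots,n\}$ and $(p,q]=\{p+1,\dots,q\}$. The generators $s_r=(r,r+1)$ of $S_n$ are indexed by $r\in[n-1]$, and we regard the descent sets $D_R(u)$ and $D_L(u)$ as subsets of $[n-1]$. We let $w_0$ be the longest element and $u^*=w_0uw_0$. Setting $u[i,k]=|\{a\le i: u(a)>k\}|$, we have
\begin{equation}\label{rank}
u\le w \iff u[i,k]\le w[i,k]\ \text{ for all } i,k
\end{equation}
(see \cite[Theorem 2.1.5]{BB}). For $J\subseteq[n-1]$, we write $u=u^Ju_J$ with $u^J\in W^J$ and $u_J\in W_J$. We call $u^J$ the \emph{base} of $u$; it is an order preserving function of $u$. A \emph{component} of $J$ is a maximal set $K=\{p+1,\dots,q-1\}$ of consecutive elements of $J$. The group $W_K$ is then the symmetric group on $(p,q]$.

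The \emph{support} of $w$ is $S(w)=\{r: s_r\le w\}$, and $w$ is \emph{indecomposable} if $S(w)=[n-1]$. In general, $w$ restricts to an indecomposable permutation of $(p,q]$ for each component $\{p+1,\dots,q-1\}$ of $S(w)$. We call these permutations the \emph{summands} of $w$.

A partition $\lambda$ \emph{fits at $r$} if it has at most $r$ rows and $n-r$ columns. If $\lambda\ne\emptyset$, it is then the \emph{shape} of the \emph{Grassmannian} permutation $u$ with $D_R(u)=\{r\}$ and $u(a)=a+\lambda_{r+1-a}$ for $a\le r$. The left descents of $u$ are the numbers $r+j-i$, where $(i,j)$ is a removable cell of $\lambda$. A permutation is \emph{bigrassmannian} if it has exactly one left and one right descent, that is, if it is Grassmannian of rectangular shape. If the rectangle has $i$ rows and $j$ columns, and $a=r-i$, its one-line notation is
\begin{equation}\label{bigr}
1,\dots,a,\ \ a+j+1,\dots,a+j+i,\ \ a+1,\dots,a+j,\ \ a+i+j+1,\dots,n .
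\end{equation}
The first lemma is well known (see \cite{LS}).

\begin{lem}\label{minimal}
Let $b$ be a minimal element of $S_n\setminus[e,w]$. Then $b$ is bigrassmannian. If $r$ is its right descent and $d$ its left descent, then $w[r,d]<b[r,d]$.
\end{lem}
\begin{proof}
Choose $(r,d)$ with $w[r,d]<b[r,d]$. If $c\in D_R(b)$, then $bs_c\le w$, while $(bs_c)[i,k]=b[i,k]$ for $i\ne c$. Hence $c=r$. In the same way, every left descent equals $d$.
\end{proof}

Let $C$ be the quotient of $\Z[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials without constant term. This is the cohomology ring of the flag manifold; we halve all degrees. The group $S_n$ acts on $C$ by permuting the variables. The Schubert classes $\sigma_u$ form a basis of $C$, and we call $u$ a \emph{term} of $f\in C$ if $\sigma_u$ occurs in $f$. We put $\omega_r=\sigma_{s_r}=x_1+\dots+x_r$ and $\omega_0=\omega_n=0$. For $B\subseteq[n]$, we denote by $x_B$ the alphabet $\{x_a:a\in B\}$. We shall use the following facts (see \cite{Man} and \cite[Chapter I]{Mac}).

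\begin{enumerate}
\item[F1.] The divided difference $\partial_r=(1-s_r)/(x_r-x_{r+1})$ maps $\sigma_u$ to $\sigma_{us_r}$ if $r\in D_R(u)$, and to $0$ otherwise. The $W_J$-invariants of $C$ are spanned by the $\sigma_u$ with $u\in W^J$.
\item[F2.] (Monk's rule) $(\sum_a\nu_ax_a)\,\sigma_u=\sum(\nu_c-\nu_d)\,\sigma_{u(c,d)}$, where the sum is over the $c<d$ such that $u(c,d)$ covers $u$.
\item[F3.] The Schur polynomial $s_\lambda(x_{[r]})$ is the class of the Grassmannian permutation of shape $\lambda$ if $\lambda$ fits at $r$, and is $0$ otherwise. The power sum $p_k$ is the alternating sum of the Schur functions of the hooks with $k$ cells.
\item[F4.] $s_\lambda(x_B)=(-1)^{|\lambda|}s_{\lambda'}(x_{[n]\setminus B})$, where $\lambda'$ is the conjugate partition, and $w_0\sigma_u=(-1)^{\ell(u)}\sigma_{u^*}$.
\item[F5.] The ring $A_w:=H^*(X_w;\Z)$ is $C/I_w$, where $I_w$ is spanned by the $\sigma_u$ with $u\not\le w$. The variety $X_w$ is the product of the Schubert varieties of the summands of $w$, and $A_w$ is the tensor product of their rings. Duality of flags gives $X_w\cong X_{w^*}$.
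\end{enumerate}

For a component $K=\{p+1,\dots,q-1\}$ of $J$, we let $C_K$ be the analogue of $C$ in the variables $x_{p+1},\dots,x_q$. The group $W_J$ acts on it through its factor $W_K$.

\begin{lem}\label{triang}
Let $K$ be a component of $J$, and let $g\in W_J$.
\begin{enumerate}
\item The base of every term of $g\sigma_u$, or of the product of $\sigma_u$ by a linear form, is $\ge u^J$.
\item Let $y\in W^J$ and $z\in W_K$, and write $g\sigma_z=\sum c_{\tilde z}\sigma_{\tilde z}$ in $C_K$. Then the part of $g\sigma_{yz}$ with base $y$ is $\sum c_{\tilde z}\sigma_{y\tilde z}$.
\end{enumerate}
\end{lem}
\begin{proof}
By F1 and F2, the span of the classes with base $\ge y$ is stable under the linear forms and under $\partial_r$, for $r\in J$. So is the span of those with base $>y$. The quotient of these two spans has a basis indexed by $W_J$. In this basis the matrices of these operators do not depend on $y$, since $z\mapsto yz$ is an isomorphism of posets from $W_J$ to $yW_J$. For $y=e$, the quotient is the tensor product of the rings $C_K$. As $s_r=1-(x_r-x_{r+1})\partial_r$, both assertions follow.
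\end{proof}

\section{First algebraic properties of the cohomology rings}

In this section we study the relations of degree $2$ in $A_w$, which depend only on the dihedral intervals contained in $[e,w]$ and containing $e$.

Let $L_w$ be the part of degree $1$ of $A_w$. It has basis $\{\omega_t:t\in S(w)\}$, and it is a direct sum of lattices, one for each component of $S(w)$. If the component has $h-1$ elements, its lattice is $\Z^h/\Z(1,\dots,1)$, with the $h$ corresponding variables as images of the unit vectors. We call $\pm x_a$ a \emph{signed variable} if it is nonzero in $L_w$. Thus $\omega_t$ is a signed variable whenever $t$ is an end of a component.

Let $\{\alpha_t\}$ be the basis of $V_w=\operatorname{Hom}(L_w,\R)$ dual to $\{\omega_t\}$. We view $Q\in\Sym^2L_w$ as a quadratic form on $V_w$. We write $dQ(\xi)\in L_w\otimes\R$ for its differential at $\xi$, so that its kernel is $\{\xi:dQ(\xi)=0\}$. Put
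\[
Q_w=\sum_{t\in S(w)}\omega_t^2-\sum_{t,\,t+1\in S(w)}\omega_t\omega_{t+1}=\tfrac12\sum_a x_a^2 .
\]
This form is positive definite, and the vectors of $\bigoplus\Z\alpha_t$ on which it equals $1$ form a root system whose components have type $A$. The automorphism group of the root system $A_{h-1}$ is $\pm S_h$. Hence we have the following.
\begin{enumerate}
\item[F6.] An isomorphism $L_w\to L_{w'}$ that carries $Q_w$ to $Q_{w'}$ maps the lattice of each component onto the lattice of a component. On each of them it is a permutation of the variables followed by multiplication by $\pm1$.
\end{enumerate}
A graded ring isomorphism $A_w\to A_{w'}$ that carries $Q_w$ to $Q_{w'}$ in $\Sym^2L_{w'}$ will be called an \emph{isometry}.

Given $t,t'\in S(w)$ with $|t-t'|=1$, we draw an arrow $t\to t'$ if $s_ts_{t'}\le w$. Two such neighbours are always joined by one or two arrows. A \emph{block} of $w$ is a maximal set of consecutive elements of $S(w)$ in which all neighbours are joined by two arrows. A block is a \emph{sink} if no arrow leaves it. Since $S(w)$ is a union of paths, every $w\ne e$ has a sink. For a block $K$, we let
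\[
Q_K=\sum_{t\in K}\omega_t^2-\sum_{t,\,t+1\in K}\omega_t\omega_{t+1}-\sum_{r\notin K,\ t\in K,\ r\to t}\omega_r\omega_t ,
\]
so that $Q_w=\sum_KQ_K$. Let $R_w$ be the kernel of $\Sym^2L_w\to A_w$.

\begin{lem}\label{quadrics}
The forms $Q_K$ are a $\Z$-basis of $R_w$. In particular, no element of $R_w$ involves a product $\omega_r\omega_t$ with $r$ and $t$ in different components.
\end{lem}
\begin{proof}
By F2, $\omega_r\omega_t$ equals $\sigma_{s_rs_t}$ if $|r-t|>1$, and $\sigma_{s_rs_t}+\sigma_{s_ts_r}$ if $|r-t|=1$. Also $\omega_t^2=\sum_{r\to t}\sigma_{s_rs_t}$ in $A_w$. Let $c_t$ be the coefficient of $\omega_t^2$ in a form, and $c_{rt}=c_{tr}$ that of $\omega_r\omega_t$. The form lies in $R_w$ if and only if $c_{rt}=0$ for $|r-t|>1$ and $c_{rt}=-c_t$ for every arrow $r\to t$.
\end{proof}

For a sink $K$, let $L_w^K$ be the span of the $\omega_t$ with $t\notin K$. Let $V_K$ be its annihilator, which is spanned by the $\alpha_t$ with $t\in K$.

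\begin{lem}\label{sink}
Let $K$ be a sink of $w$. Then $\bar w:=w^K$ has support $S(w)\setminus K$, and it has the same arrows as $w$ on this set. The subring of $A_w$ generated by $L_w^K$ is isomorphic to $A_{\bar w}$, through $\omega_t\mapsto\omega_t$. In particular, it vanishes in degree $\ell(w)$.
\end{lem}
\begin{proof}
Suppose that, in a reduced word for $w$, a letter in $K$ is followed by a letter not in $K$. These letters commute, as no arrow leaves $K$. So all the letters in $K$ can be moved to the right, which gives the first assertion and $[e,w]\cap W^K=[e,\bar w]$. By F1, the $\sigma_u$ with $u\le\bar w$ span a subring of $A_w$. The projection $A_w\to A_{\bar w}$ maps it bijectively onto $A_{\bar w}$, which is generated in degree $1$.
\end{proof}

From now on we identify $L_w^K$ with $L_{\bar w}$. If $K=\{p+1,\dots,q-1\}$ is a sink, we put $m=q-p$, $\eta=\omega_p$, and $\zeta=\omega_q$. Each of $\eta$ and $\zeta$ is either zero or a signed variable of $L_{\bar w}$. If both are nonzero, they belong to different components of $S(\bar w)$. Setting $x_a^\circ=x_a-(\zeta-\eta)/m$ for $a\in(p,q]$, we have
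\begin{equation}\label{square}
Q_K=\tfrac12\sum_{a\in(p,q]}(x_a^\circ)^2+N_K,\qquad
N_K=-\frac{m-1}{2m}(\eta^2+\zeta^2)-\frac1m\,\eta\zeta .
\end{equation}
We use primes for the corresponding data of a sink $K'$ of $w'$.

\begin{pro}\label{glue}
Let $\Phi:A_w\to A_{w'}$ be a graded isomorphism, and let $K,K'$ be sinks such that $\Phi(L_w^K)=L_{w'}^{K'}$. Then $m=m'$, and
\begin{enumerate}
\item $\Phi(\zeta-\eta)\equiv\pm(\zeta'-\eta')$ modulo $mL_{\bar w'}$;
\item $\Phi(Q_K)-Q_{K'}=\Phi(N_K)-N_{K'}$, and this form belongs to $R_{\bar w'}$.
\end{enumerate}
\end{pro}
\begin{proof}
By Lemma \ref{quadrics}, $R_w=\Z Q_K\oplus R_{\bar w}$ and $R_{\bar w}=R_w\cap\Sym^2L_{\bar w}$. Hence $\Phi(Q_K)\in\pm Q_{K'}+R_{\bar w'}$. The sign is $+$, because $Q_K$ and $Q_{K'}$ are positive definite on $V_K$ and $V_{K'}$.

The real span $Y$ of the $x_a^\circ$ is a complement of $L_{\bar w}\otimes\R$, and $Y=dQ_K(V_K)$. The elements of $R_{\bar w'}$ have $V_{K'}$ in their kernel, so $\Phi(Y)=Y'$. Therefore $\Phi$ carries the first summand of \eqref{square} to the corresponding summand of $Q_{K'}$. This proves (2).

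The projection of $L_w$ to $Y$ is the lattice $\Z^m/\Z(1,\dots,1)$ generated by the $x_a^\circ$. As in F6, we get $m=m'$ and $\Phi(x_{p+1}^\circ)=\pm x_a^\circ$ for some $a\in(p',q']$. So
\[
\Phi(x_{p+1})\mp x_a=\tfrac1m\big(\Phi(\zeta-\eta)\mp(\zeta'-\eta')\big).
\]
This element lies in $L_{w'}\cap(L_{\bar w'}\otimes\Q)=L_{\bar w'}$, and (1) follows.
\end{proof}

\section{Flips and isometries}

Not every isomorphism is an isometry. The first example is given by the dihedral interval $[e,s_1s_2]$, and the following definition describes all the ways in which it can be extended.

\begin{defi}
A \emph{flip} of $w$ is a pair $(r,t)$ of neighbours in $S(w)$ such that:
\begin{enumerate}
\item no arrow ends at $r$;
\item $r\to t$ is the only arrow that ends at $t$;
\item if $r$ has a second neighbour $\hat t\in S(w)$, then $\hat t$ is an end of its component.
\end{enumerate}
We call $r$ the \emph{source} of the flip. With a flip we associate the involution $\tau_{r,t}$ of $L_w$ given by
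\[
\omega_r\mapsto2\omega_t-\omega_r,\qquad \omega_{\hat t}\mapsto\omega_{\hat t}+\omega_t-\omega_r \quad(\text{if $\hat t$ exists}),
\]
and fixing all the other basis elements.
\end{defi}

Thus $\tau_{r,t}$ exchanges $\omega_r$ and $2\omega_t-\omega_r$, and it fixes $2\omega_{\hat t}-\omega_r$. Flips with different sources have disjoint sets $\{r,t,\hat t\}$, so their involutions commute.

\begin{lem}\label{flip}
The involution $\tau_{r,t}$ extends to an automorphism of the ring $A_w$.
\end{lem}
\begin{proof}
By F5, we may assume that $w$ is indecomposable and that the set consisting of $r$, $t$, and $\hat t$ (if it exists) is $[t]$. No arrow enters $[t]$ from outside. As in Lemma \ref{sink}, we have $w=w_1w_2$, where $S(w_1)=[t]$ and $S(w_2)=(t,n-1]$. Here $w_1$ is $s_rs_t$ or $s_rs_ts_{\hat t}$.

The ring $A_{w_1}$ is defined by the relations
\[
Q_r=\omega_r^2,\qquad Q_t=\omega_t(\omega_t-\omega_r),\qquad Q_{\hat t}=\omega_{\hat t}(\omega_{\hat t}-\omega_r),
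\]
since modulo these the $2^t$ squarefree monomials span, and $A_{w_1}$ is free of rank $2^t$. The involution maps them to $Q_r+4Q_t$, $-Q_t$, and $Q_{\hat t}-Q_t$. So it is an automorphism of $A_{w_1}$ that fixes $\omega_t$.

Let $E_\bullet$ be the reference flag, and let $P$ be the projective space of the hyperplanes of $E_{t+1}$. A flag $U_\bullet$ lies in $X_w$ if and only if two conditions hold. First, $U_1\subset\dots\subset U_t$ is a flag of $E_{t+1}$ lying in $X_{w_1}$. Second, $(U_j/U_t)_{j>t}$ lies in the Schubert variety of $w_2$ with respect to the flag $(E_j/U_t)_{j>t}$. Hence $X_w$ is the pullback along $X_{w_1}\to P$ of a bundle $Z\to P$ with fibre $X_{w_2}$. The classes $\omega_j$, $j>t$, come from $Z$ and generate the cohomology of the fibre. By the Leray--Hirsch theorem,
\[
A_w=A_{w_1}\otimes_{H^*(P;\Z)}H^*(Z;\Z).
\]
Since $H^*(P;\Z)$ is generated by $\omega_t$, the automorphism extends by the identity on the second factor.
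\end{proof}

The next result says that the sinks can be recognized from the ring, up to a flip.

\begin{pro}\label{recognize}
Let $\Phi:A_w\to A_{w'}$ be a graded isomorphism, and let $K$ be a sink of $w$. There is a sink $K'$ of $w'$ such that either $\Phi(L_w^K)=L_{w'}^{K'}$, or $\tau_{r,t}\Phi(L_w^K)=L_{w'}^{K'}$ for a flip $(r,t)$ of $w'$ whose component is $\{r,t\}$ or $\{r,t,\hat t\}$.
\end{pro}
\begin{proof}
The forms in the hyperplane $R_{\bar w}\otimes\R$ of $R_w\otimes\R$ have common kernel $V_K$. One of them, namely $Q_{\bar w}$, is positive semidefinite with kernel exactly $V_K$. Transporting by $\Phi$, we obtain a hyperplane $H$ of $R_{w'}\otimes\R$ whose common kernel $V$ is the annihilator of $\Phi(L_w^K)$. It contains a positive semidefinite form $Q$ with kernel $V$. We use on $R_{w'}\otimes\R$ the coordinates given by the basis $\{Q_M\}$, where $M$ runs over the blocks of $w'$.

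Suppose first that $H$ is spanned by the $Q_M$ with $M\ne K'$, for some block $K'$. For $t\in K'$ we have $Q(\alpha_t)=0$, so $\alpha_t\in V$. Hence $dQ_M(\alpha_t)=0$ for all $M\neq K'$, which means that $K'$ is a sink. Then $V=V_{K'}$, and we are done.

Now suppose that the equation of $H$ involves at least two coordinates. Let $0\ne\xi\in V$. The linear map $Q'\mapsto dQ'(\xi)$ vanishes on $H$, but not at $Q_{w'}$. So the elements $dQ_M(\xi)$ span a line, and at least two of them are nonzero. The form $Q_M$ involves only the $\omega_t$ such that $t\in M$ or there is an arrow from $t$ into $M$. Two different forms $Q_M$ therefore share at most one $\omega_r$, and in that case an arrow $r\to t$ leaves the block of $r$. We obtain such an $r$, independent of $\xi$, for which
\begin{equation}\label{prop}
dQ_M(\xi)\in\R\,\omega_r\quad\text{for all blocks } M.
\end{equation}
Summing over $M$, we see that $dQ_{w'}(\xi)\in\R\,\omega_r$, so $V$ is a line. Number the component of $r$ as $[h-1]$, and use its variables as coordinates. Then $V$ is spanned by
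\[
\xi=\Big(\underbrace{\tfrac1r,\dots,\tfrac1r}_{r},\ \underbrace{-\tfrac1{h-r},\dots,-\tfrac1{h-r}}_{h-r}\Big).
\]

Since $\dim V_K=1$, we have $K=\{k\}$ and $k\in D_R(w)$. The transposition $s_k$ acts on $A_w$. It fixes $L_w^K$ and every element of $R_w$, and it negates $\alpha_k$. Hence $\Phi s_k\Phi^{-1}$ fixes $Q_{w'}$, and it acts on $V_{w'}$ as the orthogonal reflection in $\xi$. This reflection maps $\alpha_r$ to $\alpha_r-2\xi$, and it preserves the integer vectors. So $r$ and $h-r$ are at most $2$.

If $h=3$, then $(r,t)$ is a flip. Otherwise $h=4$ and $r=2$, and by symmetry we may take $t=3$. If $1\to2$ is the only arrow between $1$ and $2$, then $Q_{\{1\}}=\omega_1^2$ violates \eqref{prop}. If there are two arrows, the summand of $w'$ is $s_1s_2s_1s_3$. The lattice $\Phi(L_w^K)$ then contains $x_1-x_2$, $x_3-x_4$, and the lattices of all the other components. Since
\[
\partial_1\partial_2\partial_1\partial_3\big((x_1-x_2)(x_3-x_4)^3\big)=4 ,
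\]
the subring it generates is nonzero in degree $\ell(w')=\ell(w)$, against Lemma \ref{sink}. So $2\to1$ is the only arrow, and $(r,t)$ is a flip with $\hat t=1$.

In both cases, within this component, the annihilator of $\xi$ is spanned over $\Q$ by $2\omega_t-\omega_r$ and $2\omega_{\hat t}-\omega_r$ (if $\hat t$ exists). Thus $\tau_{r,t}$ maps $\Phi(L_w^K)$ onto $L_{w'}^{\{t\}}$.
\end{proof}

We need three congruences in the lattice $\Z^h/\Z(1,\dots,1)$.

\begin{lem}\label{congr}
Let $m\ge2$, and let $\chi$ be a signed variable.
\begin{enumerate}
\item If $x_a\equiv\chi\pmod m$, then $x_a=\pm\chi$.
\item If $h\ge4$, then $x_1+x_3\not\equiv\chi\pmod m$.
\item If $h\ge3$ and $x_1+2x_2\equiv\chi\pmod m$, then $m=2$.
\end{enumerate}
\end{lem}
\begin{proof}
A vector is zero modulo $m$ in this lattice if and only if all its coordinates are congruent. In particular, no two of them differ by $1$. This gives (1), which is trivial for $h=2$, and (2). In (3), it forces $\chi=\pm x_1$, and then the second and third coordinates give $m=2$.
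\end{proof}

\begin{thm}\label{reduce}
Every graded isomorphism $\Phi:A_w\to A_{w'}$ can be written as $\Phi=\theta\Psi$, where $\Psi$ is an isometry and $\theta$ is a product of involutions of flips of $w'$ with distinct sources.
\end{thm}
\begin{proof}
We use induction on the number of blocks of $w$, the case $w=e$ being trivial. Let $K$ be a sink of $w$, and let $K'$ be as in Proposition \ref{recognize}.

Assume first that $\Phi(L_w^K)=L_{w'}^{K'}$. By Lemma \ref{sink}, $\Phi$ restricts to an isomorphism $A_{\bar w}\to A_{\bar w'}$. By induction, this has the form $\bar\theta\bar\Psi$, so it maps lattices of components to lattices of components. Signed variables are primitive vectors. Hence Proposition \ref{glue}, (1), shows that, after possibly exchanging the names of $\eta'$ and $\zeta'$,
\begin{equation}\label{c1}
\Phi(\eta)\equiv\pm\eta',\qquad\Phi(\zeta)\equiv\pm\zeta'\pmod m .
\end{equation}
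In each congruence, the two sides are both zero or are nonzero elements of the lattice of the same component. In Proposition \ref{glue}, (2), the products of classes from different components must cancel, by Lemma \ref{quadrics}. So
\begin{equation}\label{c2}
\Phi(\eta)\Phi(\zeta)=\eta'\zeta'\quad\text{in }\Sym^2L_{\bar w'}.
\end{equation}

We claim that each flip $(r,t)$ of $\bar w'$ occurring in $\bar\theta$ is also a flip of $w'$. This is clear unless $K'$ is a neighbour of $\hat t$ or of $r$. In these cases we may assume that $\eta'$ is $\omega_{\hat t}$ or $\omega_r$, respectively. By \eqref{c1}, $\bar\theta(\eta')$ is congruent modulo $m$ to one of the signed variables $\pm\bar\Psi(\eta)$. Number the component of $r$ starting from the end next to $K'$.

If $\eta'=\omega_{\hat t}$, then $\bar\theta(\eta')=\pm(x_1+x_3)$, which contradicts Lemma \ref{congr}, (2). If $\eta'=\omega_r$, then $\bar\theta(\eta')=\pm(x_1+2x_2)$, so $m=2$ by Lemma \ref{congr}, (3). Moreover $\zeta'=0$. Indeed, otherwise \eqref{c2} would give $\Phi(\eta)=\pm\eta'$, and $x_1+2x_2$ would be a signed variable, which it is not. Therefore $K'$ is a single element at an end of its component, and it serves as $\hat t$ for the flip $(r,t)$ of $w'$. The claim is proved.

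It follows that $\bar\theta$ is the restriction of a product $\theta$ of involutions of flips of $w'$ with distinct sources. By Lemma \ref{flip}, $\Psi=\theta\Phi$ is a ring isomorphism, and it restricts to $\bar\Psi$. Thus \eqref{c1} and \eqref{c2} also hold for $\Psi$. By Lemma \ref{congr}, (1), we get $\Psi(\eta)=\pm\eta'$ and $\Psi(\zeta)=\pm\zeta'$. Together with \eqref{c2}, this gives $\Psi(N_K)=N_{K'}$, so $\Psi(Q_K)=Q_{K'}$ by Proposition \ref{glue}, (2). Since $Q_w=Q_{\bar w}+Q_K$, the map $\Psi$ is an isometry.

In the second case of Proposition \ref{recognize}, what we have just proved gives $\Phi=\tau_{r,t}\theta\Psi$. This has the required form unless $\theta$ contains the factor $\tau_{r,\hat t}$. But $\tau_{r,t}\tau_{r,\hat t}=\tau_{r,\hat t}\,\delta$, where $\delta$ exchanges $\omega_t$ and $\omega_{\hat t}$ and fixes the other basis elements. The automorphism $\delta$ is an isometry and commutes with the other factors of $\theta$, so it can be absorbed in $\Psi$.
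\end{proof}

\section{Classification of the isomorphisms}

By Theorem \ref{reduce} and F6, it remains to find the permutations $g\in S_n$ such that $gI_w=I_{w'}$, where $w$ and $w'$ are indecomposable. We do this by following the image of a relation of least degree, and we start with the relevant computation in $C$.

\begin{lem}\label{rect}
Let $\lambda$ be a rectangle with $k\ge2$ cells that fits at $r$. Let $B$ be an $r$-subset of $[n]$ that is neither an initial nor a final segment, and let $f=s_\lambda(x_B)$.
\begin{enumerate}
\item If $k\ge3$, then $f$ has a term that is not bigrassmannian.
\item If $k=2$, then $f\notin I_w$ for all indecomposable $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $c\in[n-1]$ a \emph{cut} if exactly one of $c$ and $c+1$ lies in $B$. There are at least two cuts.

Suppose that there are cuts $c,c'$ with $|c-c'|\ge2$, so that $2\le r\le n-2$. It suffices to show that $\partial_c\partial_{c'}f\ne0$. Indeed, $f$ then has a term with the two descents $c$ and $c'$, and for $k=2$ this term is $s_cs_{c'}\le w$.

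Assume that $\partial_c\partial_{c'}f=0$, so that $(1-s_c)(1-s_{c'})f=0$. Put $F(D)=s_\lambda(x_D)\in C\otimes\Q$ for every $r$-subset $D$. Applying all permutations to this identity, we find that
\[
\Delta(a,a')=F(E\cup\{a\})-F(E\cup\{a'\})
\]
does not change when one element of the $(r-1)$-set $E\subseteq[n]\setminus\{a,a'\}$ is replaced. Hence it does not depend on $E$. As $r\le n-2$, we have $\Delta(a,a')+\Delta(a',a'')=\Delta(a,a'')$. So the elements $F_a=\frac1n\sum_{a'}\Delta(a,a')$ satisfy $F_a-F_{a'}=\Delta(a,a')$ and $gF_a=F_{g(a)}$ for all $g\in S_n$.

The difference $F(D)-\sum_{a\in D}F_a$ does not depend on $D$. It is thus an invariant of positive degree, and it vanishes. Also, $F_1$ is fixed by the stabilizer of $1$, so it is a multiple of $x_1^k$ by F1 and F3. Therefore $s_\lambda(x_{[r]})$ is a multiple of $p_k(x_{[r]})$. By F3, $\lambda$ is the only hook with $k$ cells that fits at $r$. But a rectangular hook is a row or a column, and moving its last cell to the second row or column gives another hook that fits at $r$. This is a contradiction.

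In the remaining case the cuts are $a-1$ and $a$, for some $1<a<n$. Then $B$ is $\{a\}$ or its complement, $k\le n-1$, and
\[
\pm f=x_a^k=p_k(x_{[a]})-p_k(x_{[a-1]}).
\]
The terms of $f$ correspond to all the hooks with $k$ cells that fit at $a$ or at $a-1$. If $k\ge3$, one of these two numbers lies between $2$ and $n-2$, and a hook that is neither a row nor a column fits there. If $k=2$, then $s_{a-1}s_a$ and $s_as_{a-1}$ are both terms, and one of them is $\le w$.
\end{proof}

The following is the main step of the classification.

\begin{pro}\label{step}
Let $w,w'\in S_n$ be indecomposable, and let $J\subseteq[n-1]$ with $J\not\subseteq D_R(w)$. Let $g\in W_J$ be such that $gI_w=I_{w'}$. Then there is $r\in J$ such that either $g([r])=[r]$, or $J=[n-1]$ and $g([r])$ is a final segment of $[n]$.
\end{pro}
\begin{proof}
Since $g$ fixes $\sigma_y$ for all $y\in W^J$, we have $w^J=(w')^J$. Let $v$ be the longest element of $wW_J$, so that $u\le v$ if and only if $u^J\le w$. By Lemma \ref{triang}, $gI_v=I_v$. Hence $g$ induces a graded isomorphism $I_w/I_v\to I_{w'}/I_v$, and these modules are nonzero because $w\ne v$.

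Let $k$ be their least degree, and choose $b\le v$ of length $k$ with $b\not\le w$. By Lemma \ref{minimal}, $b$ is bigrassmannian. Its right descent $r$ lies in $J$, since $b^J\le w$. Let its shape $\lambda$ have $i$ rows and $j$ columns. We have $k\ge2$, as $w$ is indecomposable. Put $B=g([r])$ and $f=g\sigma_b=s_\lambda(x_B)$. Since $f\in I_{w'}$, the same argument applied to $w'$ shows that
\begin{equation}\label{star}
\begin{gathered}
\text{every term $u$ of $f$ with $u^J\le w$ is bigrassmannian,}\\
\text{and its right descent lies in $J$.}
\end{gathered}
\end{equation}
Let $K=\{p+1,\dots,q-1\}$ be the component of $J$ containing $r$. Then $[p]\subseteq B\subseteq[q]$.

Suppose that $B\ne[r]$. If $k=2$ or $J=[n-1]$, then $B$ is a final segment by Lemma \ref{rect}. This forces $p=0$ and $q=n$, and we are done. So we assume that $k\ge3$ and $J\ne[n-1]$, and we derive a contradiction. By F4, we are free to conjugate all the data by $w_0$.

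\smallskip
Case 1: $b\in W_K$. We may assume that $p\ge1$. By Lemma \ref{triang} and \eqref{star}, all the terms of $s_\lambda(x_{B\setminus[p]})\in C_K$ are bigrassmannian. Lemma \ref{rect} gives $B=[p]\cup(r',q]$, where $r'=p+q-r$.

We compute $f$ in the ring of $s_pw_{0,K}$, where $w_{0,K}$ is the longest element of $W_K$. By F3, in this ring $s_\mu(x_{[q]})=0$ for $\mu\ne\emptyset$, and $s_\mu(x_{[p]})=0$ for $|\mu|\ge2$. As alphabets, $x_B=x_{[p]}+x_{[q]}-x_{[r']}$. The addition formula for Schur functions then gives
\[
(-1)^kf=s_{\lambda'}(x_{[r']})-\omega_p\,s_\mu(x_{[r']}),
\]
where $\mu$ is the rectangle $\lambda'$ with its corner removed. Since $b\in W_K$, the partition $\lambda'$ has at most $r'-p$ rows and $q-r'$ columns. So both Schur polynomials on the right are classes of elements of $W_K$. Write $s_\mu(x_{[r']})=\sigma_z$. By F2, $\omega_p\sigma_z=\sigma_{s_pz}$ in this ring. Thus $s_pz$ is a term of $f$, and its base is $s_p\le w$.

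By \eqref{star}, $p$ is the only left descent of $s_pz$. A left descent $c\ge p+2$ of $z$ would also be one of $s_pz$, so $D_L(z)=\{p+1\}$. This means that $\mu$ is a column with $r'-p$ cells. As $\lambda'$ is a rectangle with one more cell and at most $r'-p$ rows, we get $k=2$, a contradiction.

\smallskip
Case 2: $b\notin W_K$. Then $i>r-p$ or $j>q-r$, and we may assume the former. So $a:=r-i<p$. Put $\rho=r-p$, $y=b^J$, and $z=b_J$. By \eqref{bigr}, $z$ lies in $W_K$, and its shape is the rectangle with $\rho$ rows and $\min(j,q-r)$ columns. The same formula shows that $u_J$ has rectangular shape for every bigrassmannian $u$ with right descent in $J$.

By Lemma \ref{triang} and \eqref{star}, a term of $f$ with base $y$ is a bigrassmannian element of $yW_K$, with right descent in $K$. It maps $[p]$ onto $b([p])=[a]\cup(a+j,p+j]$. By \eqref{bigr}, it has the same parameters $a$ and $j$ as $b$. Having the same length, it equals $b$. Therefore
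\[
g\sigma_z=\varepsilon\sigma_z\ \text{ in } C_K,\qquad\varepsilon=\pm1 .
\]
So $\sigma_z$ is fixed by the stabilizers in $W_K$ of the two different sets $(p,r]$ and $B\setminus[p]$. These stabilizers generate $W_K$ unless the two sets are complementary in $(p,q]$, and $\sigma_z$ is not $W_K$-invariant. Hence $B=[p]\cup(r,q]$ and $q-r=\rho$. By F4, the shape of $z$ is self-conjugate, so it is the $\rho\times\rho$ square.

Let $c=p+j$, so that $b(p)=c$ and $b(p+1)=c+1$. In $y$, the values $c$ and $c+1$ occupy the positions $p$ and $r+1$. Hence $y'=s_cy$ lies in $W^J$ and covers $y$.

We claim that $y'\le w$. We have $y\le w$. The numbers in \eqref{rank} for $y'$ differ from those for $y$ only in that $y'[l,c]=1$ for $p\le l\le r$. So it is enough to show that $w[p,c]\ge1$. Let $d=a+j<c$ be the left descent of $b$. Lemma \ref{minimal} gives $w[r,d]\le i-1$, while $bs_r\le w$ gives $w[r-1,d]\ge i-1$. Thus $w(r)\le d<c$. From $s_db\le w$ we get $w[r,c]\ge b[r,c]=\rho$. Hence $w[r-1,c]\ge\rho$, and $w[p,c]\ge\rho-(r-1-p)=1$, as claimed.

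Next we show that $f$ has a term with base $y'$. Let
\[
\nu=(x_{p+1}+\dots+x_r)-(x_{r+1}+\dots+x_q).
\]
Then $g\nu=-\nu$, so
\begin{equation}\label{last}
g(\nu\sigma_b)=-\nu f .
\end{equation}
Both $f$ and $\nu\sigma_b$ are fixed by $W_{J\setminus\{r\}}$. So, for each of their terms $u$, the element $u_J$ is the identity or is Grassmannian with descent $r$, and its shape lies in the $\rho\times\rho$ square. By degrees, $\nu\sigma_b$ has no term with base $y$, and its only possible term with base $y'$ is $y'z=bs_p$. By F2, the coefficient of this term is $-1$. By Lemma \ref{triang}, the coefficient of $\sigma_{y'z}$ on the left side of \eqref{last} is $-\varepsilon$. If $f$ had no term with base $y'$, then only $\varepsilon\sigma_b$ would contribute to this coefficient on the right side, and it would give $+\varepsilon$. This is impossible.

So $f$ has a term $u$ with base $y'\le w$. The element $u_J$ has length $\rho^2-1$, so its shape is the square with its corner removed. This shape is empty if $\rho=1$, and it is not a rectangle if $\rho\ge2$. Both possibilities contradict \eqref{star}.
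\end{proof}

\begin{thm}\label{perm}
Let $w,w'\in S_n$ be indecomposable, and let $g\in S_n$. Then $gI_w=I_{w'}$ if and only if one of the following holds:
\begin{enumerate}
\item $w'=w$ and $g\in W_{D_R(w)}$;
\item $w'=w^*$ and $w_0g\in W_{D_R(w)}$.
\end{enumerate}
\end{thm}
\begin{proof}
The group $W_{D_R(w)}$ preserves $I_w$ by Lemma \ref{triang}, and $w_0I_w=I_{w^*}$ by F4. So the conditions are sufficient.

Conversely, we may assume that $w\ne w_0$. Apply Proposition \ref{step} with $J=[n-1]$. After replacing $(g,w')$ with $(w_0g,(w')^*)$ if necessary, we have $g\in W_J$ for a proper subset $J$. As long as $J\not\subseteq D_R(w)$, Proposition \ref{step} allows us to remove an element from $J$. In the end $g\in W_{D_R(w)}$, and then $I_{w'}=gI_w=I_w$, so $w'=w$.
\end{proof}

We now collect the preceding results in the rigidity theorem.

\begin{thm}\label{main}
Let $w\in S_n$ and $w'\in S_{n'}$. The following are equivalent:
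\begin{enumerate}
\item the graded rings $H^*(X_w;\Z)$ and $H^*(X_{w'};\Z)$ are isomorphic;
\item $X_w$ and $X_{w'}$ are homotopy equivalent;
\item $X_w$ and $X_{w'}$ are isomorphic algebraic varieties;
\item the summands of $w'$ are obtained from those of $w$ by reordering them and replacing some of them by their conjugates $u\mapsto u^*$.
\end{enumerate}
Moreover, if $w$ is indecomposable, the group of graded automorphisms of $H^*(X_w;\Z)$ is generated by the map $x_a\mapsto-x_a$, the transpositions $s_r$ with $r\in D_R(w)$, the involutions of the flips of $w$, and, when $w^*=w$, the permutation $w_0$.
\end{thm}
\begin{proof}
By F5, (4) implies (3), and clearly (3) implies (2) and (2) implies (1). Assume (1). By Theorem \ref{reduce}, there is an isometry $A_w\to A_{w'}$. By F5 and F6, it matches the summands of $w$ with those of $w'$, and on the ring of each summand it is a permutation of the variables followed by $\pm1$. The ideals $I_u$ are homogeneous, so the sign plays no role, and Theorem \ref{perm} gives (4). The last assertion follows in the same way from Theorems \ref{reduce} and \ref{perm}.
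\end{proof}

The equivalence of (3) and (4) also follows from \cite{RS}. The new implication is that from (1) to (4).

\begin{rem}
Integral coefficients are needed: the Hirzebruch surface $X_{s_1s_2}=\mathbb F_1$ and $X_{s_1s_3}=\mathbb P^1\times\mathbb P^1$ have isomorphic rational cohomology rings. A restriction on the type is needed as well. In type $B_3$ both $\mathbb F_2$ and $\mathbb P^1\times\mathbb P^1$ are Schubert varieties, and they are diffeomorphic but not isomorphic. We do not know whether the theorem holds in types $D$ and $E$. Our arguments also do not cover partial flag manifolds, in which some of the varieties of \cite{DMR} lie.
\end{rem}

\end{document}
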